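\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hyp}{\mathrel{\dot{\longrightarrow}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Braiding torus-covering links by taking square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura showed that a torus-covering link of degree $m$ is the closure of a simple surface braid of degree $2m$, and she determined a chart of this surface braid. We give a short proof of her theorem, with the same chart. In suitable coordinates on the 4-sphere, the standard torus has the equation $z^2=p(x)$, where $x$ ranges over a standard 2-sphere. The chart is then read off from the $2m$ square roots $\pm\sqrt{w-c_j}$ as $w$ moves along the real line.
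\end{abstract}

\maketitle

\section{Introduction}

A {\it surface link} is a closed surface smoothly embedded in $\R^4$. Our surface links are oriented, and are considered up to ambient isotopy. By \cite{Kamada94, Kamada02}, each of them is the {\it closure of a simple surface braid}: it can be placed in a tubular neighborhood of a standard 2-sphere $S^2$ as a simple branched covering of $S^2$. The least possible degree is its {\it braid index}. Such a covering of degree $m$ is recorded by a labeled graph on $S^2$, called an {\it $m$-chart}. Replacing $S^2$ by a standard torus $T$ gives the {\it torus-covering links} of Nakamura \cite{N1}. In \cite[Theorem 3.2]{N2} she converted an $m$-chart on $T$ into an explicit $2m$-chart on $S^2$ which presents the same link. The aim of this paper is a short proof of that result (Theorem \ref{main}).

The proof in \cite{N2} follows the link through a long series of motion pictures, which are related by cellular moves and ambient isotopies. Later Nakamura remarked \cite[Section 7.2]{N3} that a much simpler proof can be obtained from her Roseman moves for surface diagrams with $m$-charts. She also deduced from these moves that a braided satellite of degree $m$ has braid index at most $m$ times that of its companion \cite[Section 6]{N3}. This second route needs the theory of charts on surface diagrams and an invariance theorem for thirteen local moves. The proof for the first of these moves is sketched by motion pictures, with a reference to \cite{N2} for a similar argument \cite[Section 8]{N3}.

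We keep the plan of \cite{N3}, which is to braid the companion $T$ and let the link follow, but we need no moves of surface diagrams. A single change of coordinates shows that $T$, with its framing, meridian and longitude, is already a double branched covering $z^2=p(x)$ of a standard 2-sphere. Parallel copies of $T$ then have the equations $z^2=p(x)-c_j$, and the braid word in Nakamura's chart is the list of crossings of their roots. Reading braid words from the real parts of the roots of a polynomial is a method of Rudolph \cite{Rudolph}. Lifting braids under $z\mapsto z^2$ is familiar from the Artin groups of type $B$; see for instance \cite[Section 2]{Ito}. The proof uses only basic facts on charts, half twists and tubular neighborhoods.

Section \ref{s2} fixes our conventions, and Section \ref{s3} states the theorem. In Section \ref{s4} we prove it and recover the estimate of the braid index. Section \ref{s5} treats the turned spun $T^2$-knot of a trefoil.

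\section{Torus-covering links}\label{s2}

We fix a positive integer $m$, put $I=[0,1]$, and work in $S^4=\R^4\cup\{\infty\}$.

\subsection{Braided surfaces and charts}

Let $\Sigma$ be a compact oriented surface and $D\subset\C$ a disk. A {\it simple braided surface} of degree $n$ over $\Sigma$ is a surface properly embedded in $D\times\Sigma$, which projects to $\Sigma$ as an $n$-fold branched covering with at least $n-1$ points in every fiber. We number the points of a fiber by increasing {\it height}
\[
\ell(z)=\Re z+\tfrac1m\Im z .
\]
The usual height is $\Re z$. The difference is immaterial, since the shear $z\mapsto \ell(z)+i\Im z$ is isotopic to the identity. Over a path in $\Sigma$ we see a classical braid, which we write from left to right. The generator $\sigma_k$ is the counterclockwise half turn of the $k$th and $(k+1)$th points, so the point moving to the right passes below the other. (The opposite convention replaces all links by their mirror images, and does not affect the theorem.) The trivial braid is denoted by $e$.

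After a small perturbation, the points of $\Sigma$ over which two heights agree form a graph, the {\it $n$-chart} of the surface. Each edge is labeled and oriented so as to record the letter $\sigma_k^{\pm1}$ read by a path crossing it. The interior vertices have degree $1$, $4$ or $6$. Those of degree $1$ are the branch values, and are called {\it black vertices}. We use the following facts; see \cite{Kamada02}, and \cite{N1} for charts on a torus.

\begin{enumerate}
\item[(A)] A chart determines its braided surface up to fiber-preserving isotopy. The surface may be taken to be a product along parallel edges, and to have a given set $Q$ of $n$ real points as its fiber away from the chart. Redrawing the chart in a disk which contains no black vertex before or afterwards (a {\it CI-move}) changes the surface only by a fiber-preserving isotopy.
\end{enumerate}

Sweeping a disk in $\Sigma$ by paths gives a family of braids, called a {\it motion picture}. While the path avoids the branch values, the braid changes by an {\it isotopic transformation}, written $\longrightarrow$. By (A), only the two ends of such a transformation matter. Over a path through some branch values the braid has double points. If each of them is resolved into no crossing on one side of the path and into a crossing on the other side, we have a {\it hyperbolic transformation} along the bands corresponding to these crossings, written $\hyp$.

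\subsection{The standard torus}

Let $S^4$ be the unit sphere in $\C^2\times\R$, with coordinates $(\zeta_1,\zeta_2,y)$, and put
\[
G=|\zeta_2|^2-|\zeta_1|^2+iy,\qquad \theta_k=\arg\zeta_k .
\]
Then $T=S^4\cap G^{-1}(0)$ is a standard torus in the 3-sphere $y=0$, and its $\theta_k$-circles are the meridians and longitudes. The pair $(\Re G,\Im G)$ defines the standard normal framing, whose first vector is tangent to this 3-sphere and whose second is normal to it. We say that $T$ is {\it framed by} $G$. We use the tubular neighborhood and isotopy extension theorems \cite[Chapters 4 and 8]{Hirsch} in the following form.

\begin{enumerate}
\item[(B)] A framed closed surface $F\subset S^4$ determines a tubular neighborhood $D\times F\subset S^4$ up to ambient isotopy. Surfaces which are isotopic through framed surfaces determine ambient isotopic neighborhoods.
\end{enumerate}

We orient $T$ by $(\theta_1,\theta_2)$ and $S^4$ by $(\Re G,\Im G,\theta_1,\theta_2)$. The identifications $N(T)=D\times T$ and $N(S^2)=D\times S^2$ are always taken to preserve orientation. The second is then unique up to ambient isotopy, because every map $S^2\to SO(2)$ is null-homotopic.

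\begin{df}
A {\it torus-covering link} is a simple braided surface over $T$, regarded as lying in $N(T)\subset S^4$. Its $m$-chart, cut open along a meridian and a longitude, is a {\it torus-covering $m$-chart} on $I\times I$.
\end{df}

The link presented by a chart does not depend on the order and directions chosen for the two circles, or on the signs of the two normal vectors. Indeed, up to a half turn of $D$, any two such choices differ by an isometry of $S^4$ composed of $\zeta_k\mapsto\bar\zeta_k$, $\zeta_1\leftrightarrow\zeta_2$ and $y\mapsto -y$. By our convention this isometry preserves orientation, so it is isotopic to the identity.

\section{The chart over the 2-sphere}\label{s3}

We regard an $m$-braid $c$ as a $2m$-braid on the first $m$ strings. Let $\bar c^{\,*}$ and $\tilde c$ be obtained from $c$ by the substitutions $\sigma_k\mapsto\sigma_{m-k}$ and $\sigma_k\mapsto\sigma_{2m-k}$ respectively. In the notation of \cite{N2}, our $c$ and $\tilde c$ are $\iota_0^m(c)$ and $\iota_m^0(\bar c^{\,*})$. Put
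\begin{gather*}
\Pi_k=\sigma_{m+1}\sigma_{m+2}\cdots\sigma_{m+k},\qquad
\Pi'_k=\sigma_{m-1}\sigma_{m-2}\cdots\sigma_{m-k},\\
\Delta=\Pi_{m-1}\Pi_{m-2}\cdots\Pi_1,\qquad
\Delta'=\Pi'_{m-1}\Pi'_{m-2}\cdots\Pi'_1,\\
\Theta=(\sigma_m\Pi'_{m-1}\Pi_{m-1})(\sigma_m\Pi'_{m-2}\Pi_{m-2})\cdots(\sigma_m\Pi'_1\Pi_1)\,\sigma_m .
\end{gather*}
Each $\Pi_j$ commutes with each $\Pi'_k$, so deleting the $m$ letters $\sigma_m$ from $\Theta$ leaves $\Delta'\Delta$. The braids $\Delta'$ and $\Delta$ are the half twists on the first and the last $m$ strings. Hence, by \cite{Garside},
\begin{equation}\label{garside}
c\,\Delta'^{-1}\Delta^{-1}=\Delta'^{-1}\Delta^{-1}\,\bar c^{\,*}.
\end{equation}

\begin{thm}[Nakamura \cite{N2}]\label{main}
Let $\Gamma_T$ be a torus-covering $m$-chart, which reads $a$ along $I\times\{0\}$ and $b$ along $\{0\}\times I$. Then its torus-covering link is the closure of the surface braid presented by the $2m$-chart $\Gamma_S$ of Figure \ref{fig1}. The part $H_b$ of this chart has the motion picture
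\begin{equation}\label{Hb}
\begin{aligned}
b&\longrightarrow b\,\Delta'^{-1}\Delta^{-1}\Delta'\Delta
\hyp b\,\Delta'^{-1}\Delta^{-1}\Theta
\longrightarrow \Delta'^{-1}\Delta^{-1}\,\bar b^{*}\,\Theta\\
&\longrightarrow \Delta'^{-1}\Delta^{-1}\Theta\,\tilde b
\hyp \Delta'^{-1}\Delta^{-1}\Delta'\Delta\,\tilde b
\longrightarrow \tilde b ,
\end{aligned}
\end{equation}
where the bands correspond to the $m$ letters $\sigma_m$ of $\Theta$. The part $-H_b^*$ is its orientation-reversed mirror image, whose motion picture consists of the inverses of these braids.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75]
\draw (-.6,-.6) rectangle (.6,.6);   \node at (0,0) {$\Gamma_T$};
\draw (-2.8,1) rectangle (-1.2,2);   \node at (-2,1.5) {$H_b$};
\draw (1.2,1) rectangle (2.8,2);     \node at (2,1.5) {$-H_b^*$};
\begin{scope}[very thick, rounded corners=6pt]
\draw (-.6,0) -- (-2,0) -- (-2,1);
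\draw (.6,0) -- (2,0) -- (2,1);
\draw (-2,2) -- (-2,2.7) -- (2,2.7) -- (2,2);
\draw (0,.6) -- (0,3.4) -- (-3.5,3.4) -- (-3.5,-1.2) -- (0,-1.2) -- (0,-.6);
\end{scope}
\node[right] at (0,1.5) {$a$};       \node[left] at (-3.5,1.5) {$a^{-1}$};
\node[left] at (-2,.45) {$b$};       \node[right] at (2,.45) {$b^{-1}$};
\node[left] at (-2,2.45) {$\tilde b$}; \node[right] at (2,2.45) {$\tilde b^{-1}$};
\end{tikzpicture}
\caption{The chart $\Gamma_S$. A thick line is a bundle of parallel edges, marked with the braid read across it from left to right.}
\label{fig1}
\end{figure}

From bottom to top, the motion picture of $\Gamma_S$ goes from $e$ to $a^{-1}bab^{-1}$ through $\Gamma_T$, then to $a^{-1}\tilde b\,a\,\tilde b^{-1}$ through $H_b$ and $-H_b^*$, and then to $e$ by an isotopic transformation.

We draw $\Gamma_S$ on the unit sphere $S^2=\{x=(x_1,x_2,x_3):|x|=1\}$ as follows. The chart $\Gamma_T$ is at the north pole $(0,0,1)$, with its two coordinates increasing with $x_1$ and $x_2$. The $a$-edges follow the circle $x_1=0$. The $b$-edges follow the circle $x_2=0$ from $\Gamma_T$ down to $H_b$ at $(-1,0,0)$ and to $-H_b^*$ at $(1,0,0)$. The $\tilde b$-edges follow the southern half of that circle, and cross the $a$-edges at the south pole. The motion picture is read along the parallels, from north to south. Each parallel starts in the quadrant $x_1>0>x_2$ and runs clockwise as seen from the north.

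\section{Proof of Theorem \ref{main}}\label{s4}

Let $S$ be the link presented by $\Gamma_T$. We write $z=u+iv$, and put
\[
p(x)=x_2^2-x_1^2+ix_3 .
\]
On $S^2$ this function has four zeros, and it is a local diffeomorphism at each of them.

\medskip
{\bf Step 1}. \ We show that $T$ has the equation $z^2=p(x)$. The diffeomorphism
\[
h:\C\times\R^3\to\C^2\times\R,\qquad h(z,x)=(x_1+iu,\ x_2+iv,\ x_3-2uv)
\]
satisfies
\[
G(h(z,x))=p(x)-z^2 .
\]
Let $r>0$ act on both spaces by multiplying $x_3$ and $y$ by $r^2$, and all other coordinates by $r$. Then $h$ is equivariant, and $G$ is multiplied by $r^2$. Every nonzero orbit in $\C^2\times\R$ meets $S^4$ once and transversely. Every orbit in $\C\times\R^3$ with $x\neq0$ meets $\C\times S^2$ once and transversely. So $h$, followed by the projection along orbits, is an open embedding $\Phi:\C\times S^2\to S^4$. It takes $\{0\}\times S^2$ to a great sphere. Its image contains $T$, because $p(x)-z^2\ne0$ when $x=0\neq z$. Thus in the coordinates $\Phi$ we have
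\[
T=\{z^2=p(x)\},\qquad \theta_1=\arg(x_1+iu),\qquad\theta_2=\arg(x_2+iv),
\]
and $T$ is framed by $p(x)-z^2$.

The point $\theta_1=\theta_2=-\pi/2$ of $T$ lies over the north pole, and there $\theta_k$ increases with $x_k$. Since $p(x)-z^2$ is holomorphic in $z$, it follows that $\Phi$ and the double branched covering $T\to S^2$ preserve orientation. So we may use $\Phi$ as the tubular neighborhood of the standard 2-sphere.

By an isotopy of $T$, shrink $\Gamma_T$ to a small square around this point, prolonging the edges which reach its boundary. The $a$-edges then run parallel in a thin annulus $N_a$ around the circle $\theta_1=-\pi/2$, which is $\{x_1=0,\ u<0\}$. The $b$-edges run parallel in a thin annulus $N_b$ around the circle $\theta_2=-\pi/2$, which is $\{x_2=0,\ v<0\}$. We take $|x_1|<1/4$ on $N_a$, and $|x_2|<1/4$ on $N_b$. Since $2uv=x_3$ on $T$, we have
\begin{equation}\label{sign}
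u<0\ \text{ on } N_a,\qquad \operatorname{sign}u=-\operatorname{sign}x_3\ \text{ on } N_b .
\end{equation}

\medskip
{\bf Step 2}. \ We make $p$ constant outside two rectangles, and choose $N(T)$. Put
\[
U=\{x\in S^2: x_1<0,\ |x_2|\le 3/4,\ |x_3|\le 1/4\},
\]
and let $U^*$ be its image under $x_1\mapsto-x_1$. Both miss the band $|x_1|<1/4$. The set $A=p^{-1}((-\infty,0])$ consists of two arcs of the equator, one inside $U$ and one inside $U^*$. Take a smooth function $\chi:S^2\to[0,1]$, even in $x_1$ and in $x_2$, which is $0$ near $A$ and $1$ outside $U\cup U^*$. Put $p_t=p+t\chi\cdot(1-p)$ for $t\in I$. Then $p_t=p$ near $A$. Off $A$, the values of $p_t$ stay in $\C\setminus(-\infty,0]$, which is star-shaped about $1$. Hence the tori $z^2=p_t(x)$, framed by $p_t(x)-z^2$, form an isotopy in which each point keeps its $x$ and the sign of its $u$. We carry $\theta_1$, $\theta_2$ and the chart along, so \eqref{sign} persists. By (B) we may now assume that $T$ is the zero set of, and is framed by,
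\[
f(z,x)=q(x)-z^2,\qquad\text{where } q=p_1 .
\]

The vertical planes $\C\times\{x\}$ are transverse to $T$ except at the four points where $z=0$. So we can choose a tubular neighborhood of $T$ whose fibers are vertical except very near these points. On each fiber $f$ is a local coordinate. We use instead the coordinate $d$, close to $-1$, defined by
\[
f=1-d^2 .
\]
It gives the same framing. For a small disk $D$ centered at $-1$, we obtain $N(T)=D\times T$. As $f$ is proper, $\{d\}\times T$ is the whole level set $f=1-d^2$.

Put $c_j=j\eta$ for $j=1,\dots,m$, with $\eta>0$ small, and let $Q\subset D$ consist of the points $-\sqrt{1-c_j}$. By (A), the fiber $X(\xi)\subset D$ of $S$ over $\xi\in T$ may be taken to equal $Q$ outside $N_a\cup N_b$, and to depend only on $\theta_2$ on $N_b\setminus N_a$. In particular,
\begin{equation}\label{roots}
S=\bigcup_{j=1}^m\{z^2=q(x)-c_j\}\quad\text{over the part } |x_2|\ge1/4 \text{ of } U\cup U^* .
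\end{equation}
This gives $m$ simple branch values near each zero of $q$. Where the fibers of $N(T)$ are vertical, $S$ consists locally of two disjoint braided surfaces of degree $m$, at most one of which has branch points. Hence $S$ is a simple braided surface of degree $2m$ over $S^2$. It remains to read its chart.

\medskip
{\bf Step 3}. \ Outside $U\cup U^*$ we have $q=1$. So $T$ consists of the sheets $z=-1$ and $z=1$, near which $z=d$ and $z=-d$ respectively. The fiber of $S$ over $x$ is therefore
\[
X(-1,x)\ \cup\ \bigl(-X(1,x)\bigr).
\]
The map $d\mapsto-d$ preserves orientation and reverses the order of heights. So a letter $\sigma_k^{\pm1}$ on the first sheet appears as $\sigma_k^{\pm1}$, and on the second sheet as $\sigma_{2m-k}^{\pm1}$. By \eqref{sign}, the square $\Gamma_T$, the $a$-edges and the northern $b$-edges are on the first sheet, while the southern $b$-edges are on the second. Thus outside $U\cup U^*$ the chart of $S$ is exactly $\Gamma_S$, as drawn in Section \ref{s3}.

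\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\fill[gray!25] (-.6,-1.1) rectangle (.6,1.1);
\draw (-3.6,-1.1) rectangle (3.6,1.1);
\draw[dotted] (-3.6,0) -- (1,0);
\draw[very thick,->] (1,1.1) -- (1,0) -- (3.6,0) -- (3.6,-1.1);
\foreach \s in {2.5,2.8,3.1} {\fill (\s,0) circle (2.2pt); \fill (-\s,0) circle (2.2pt);}
\node[above] at (0,1.1) {$b$}; \node[below] at (0,-1.1) {$\tilde b$};
\node[above] at (1.7,0) {$\gamma$};
\end{tikzpicture}
\caption{The rectangle $U$ and its branch values, with $x_2$ increasing to the right and north at the top. The annulus $N_b$ lies over the shaded strip.}
\label{fig2}
\end{figure}

\medskip
{\bf Step 4}. \ We show that the motion picture over $U$ is \eqref{Hb}. By Step 3, the north side of $U$ reads $b$ and the south side reads $\tilde b$ as $x_2$ increases, and the other two sides read $e$. Let $\gamma$ be the path which runs from the north side along $x_2=1/4$ to the equator, then along the equator to $x_2=3/4$, and then to the south side (Figure \ref{fig2}). Let $E$ be the braid over its first segment.

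On the second segment $w=q(x)$ is real, and passes once through $c_1,\dots,c_m$ in this order. By \eqref{roots}, the fiber consists of the $m$ pairs $\pm\sqrt{w-c_j}$. The $j$th pair is imaginary for $w<c_j$, with heights $\pm\frac1m\sqrt{c_j-w}$. It is real for $w>c_j$, with heights $\pm\sqrt{w-c_j}$. Two pairs on the same axis never cross. At $w=c_k$ the $k$th pair collides at $0$, in the positions $m$ and $m+1$. It then moves outward, and crosses the $j$th pair, for each $j>k$, at
\[
w=c_k+\frac{c_j-c_k}{m^2+1}<c_{k+1}.
\]
The real root moving right passes below the imaginary one, and the real root moving left passes above, so these crossings are positive. Between $c_k$ and $c_{k+1}$ we therefore read $\Pi'_{m-k}\Pi_{m-k}$. Hence the braid over $\gamma$ is $E\Theta$, with each letter $\sigma_m$ of $\Theta$ replaced by a double point.

Near the branch values $\Im q=x_3$. If $\gamma$ is pushed to the north, the $k$th pair moves near $w=c_k$ in the first and third quadrants. There $\ell\neq0$, so the pair does not cross. If $\gamma$ is pushed to the south, one root of the pair moves from the negative imaginary axis through the fourth quadrant to the positive real axis, which gives $\sigma_m$. So passing $\gamma$ is the hyperbolic transformation $E\Delta'\Delta\hyp E\Theta$. The northern path can be moved into the side $x_2=3/4$ without meeting a branch value. Thus $E\Delta'\Delta=e$, that is, $E=\Delta'^{-1}\Delta^{-1}$.

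Now sweep $U$ by paths from the north side to the south side. From $x_2=3/4$ to $x_2=1/4$, by way of $\gamma$, we see
\[
e\longrightarrow\Delta'^{-1}\Delta^{-1}\Delta'\Delta\hyp\Delta'^{-1}\Delta^{-1}\Theta .
\]
From $x_2=1/4$ to $x_2=-1/4$ we meet no branch value. From $x_2=-1/4$ to $x_2=-3/4$ we see the first stage backwards, since \eqref{roots} is even in $x_2$. Extend each path along the north and south sides, so that it runs from the northern corner with $x_2=-3/4$ to the southern corner with $x_2=3/4$. This puts $b$ in front of the braids of the first stage, and $\tilde b$ behind those of the last. The middle stage becomes an isotopic transformation
\[
b\,\Delta'^{-1}\Delta^{-1}\Theta\longrightarrow\Delta'^{-1}\Delta^{-1}\Theta\,\tilde b .
\]
By \eqref{garside} and (A), we can make it pass through $\Delta'^{-1}\Delta^{-1}\bar b^{*}\Theta$. This is \eqref{Hb}, so the chart on $U$ is $H_b$.

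Finally, $q$ and $\theta_2$ are invariant under $x_1\mapsto-x_1$. So this reflection carries the part of $S$ over $U$ to the part over $U^*$. It reverses the direction of the parallels, and thus replaces each braid of \eqref{Hb} by its inverse. Hence the chart on $U^*$ is $-H_b^*$, and $S$ is presented by $\Gamma_S$. \qed

\medskip
The consequence for the braid index follows as in \cite{N2}.

\begin{cor}[{\cite[Corollary 4.1]{N2}}]
A link presented by a torus-covering $m$-chart has braid index at most $2m$. For odd $n$ with $|n|\ge3$, the turned spun $T^2$-knot of the torus $(2,n)$-knot has braid index four.
\end{cor}

\begin{proof}
The first claim is immediate from Theorem \ref{main}. The knot in the second claim is presented by a torus-covering $2$-chart with $a=b=\sigma_1^n$ \cite{N1}, so its braid index is at most four. A surface link of braid index at most three is ribbon \cite{Kamada92}, whereas the turned spun $T^2$-knot of a non-trivial knot is not ribbon (Shima \cite{Shima}; see \cite[Section 4]{N2}).
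\end{proof}

\section{Example}\label{s5}

Take $m=2$ and $a=b=\sigma_1^3$, with no black vertex in $\Gamma_T$. This chart presents the turned spun $T^2$-knot of a trefoil. In Step 4 the four roots start on the imaginary axis. The inner pair collides, becomes real, and overtakes the outer pair, which gives $\sigma_1\sigma_3$. Then the other pair collides. So $\Theta=\sigma_2\sigma_1\sigma_3\sigma_2$, and $H_b$ has the motion picture
\begin{align*}
\sigma_1^3&\longrightarrow\sigma_1^3\cdot\sigma_1^{-1}\sigma_3^{-1}\cdot\sigma_1\sigma_3
\hyp\sigma_1^3\cdot\sigma_1^{-1}\sigma_3^{-1}\cdot\sigma_2\sigma_1\sigma_3\sigma_2\\
&\longrightarrow\sigma_1^{-1}\sigma_3^{-1}\cdot\sigma_2\sigma_1\sigma_3\sigma_2\cdot\sigma_3^3
\hyp\sigma_1^{-1}\sigma_3^{-1}\cdot\sigma_1\sigma_3\cdot\sigma_3^3\longrightarrow\sigma_3^3 .
\end{align*}
The $4$-chart $\Gamma_S$ has eight black vertices, two near each zero of $p$. Its surface has Euler characteristic $4\cdot2-8=0$, as a torus should.

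\end{document}
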